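\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\scC}{\mathscr C}
\newcommand{\scG}{\mathscr G}
\newcommand{\scK}{\mathscr K}
\newcommand{\scL}{\mathscr L}
\newcommand{\scM}{\mathscr M}
\newcommand{\scN}{\mathscr N}
\newcommand{\scP}{\mathscr P}
\newcommand{\scQ}{\mathscr Q}
\newcommand{\scR}{\mathscr R}
\newcommand{\Mdn}{\scM_n^{\downarrow}}
\newcommand{\Mup}{\scM_n^{\uparrow}}
\newcommand{\Ldn}{\scL_n^{\downarrow}}
\newcommand{\Lup}{\scL_n^{\uparrow}}
\newcommand{\Hdn}{\widehat{\scL}_n^{\downarrow}}
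\newcommand{\Hup}{\widehat{\scL}_n^{\uparrow}}
\newcommand{\num}[1]{\lvert#1\rvert}
\newcommand{\xr}{\xrightarrow}
\newcommand{\bS}{\mathbf S}

\title{Cycles, chords, and $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how far the extended complete graph operad can be enlarged in Schlichtkrull's theorems on homotopy initial inclusions and $E_n$-(pre)operads, and we construct $2^{n-1}$ larger $E_n$-operads. We also prove that the operad of labelled oriented complete graphs has no largest $E_n$-suboperad, and that no algorithm recognizes its $E_n$-suboperads.
\end{abstract}

\subjclass[2020]{18M75, 55P48}
\maketitle

\section{Introduction}
An $E_n$-operad is a topological operad that is connected by a zigzag of equivalences to the little $n$-cubes operad $\scC_n$ of \cite{BV,May}. Several of the known examples are geometric realizations of operads of finite partially ordered sets, and these sit inside a single categorical operad $\scG_n$. An object of $\scG_n(S)$ is an orientation of the complete graph on the finite set $S$, together with a labelling of the edges by $1,\dots,n$. An \emph{$i$-edge} is an edge with label $i$, and an \emph{$i$-cycle} is an oriented cycle of $i$-edges. We assume $n\geq2$ unless otherwise stated.

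The examples in question form a chain
\[
\Mdn,\ \Mup\ \subseteq\ \scM_n\ \subseteq\ \scK_n\ \subseteq\ \scK_n^e\ \subseteq\ \scG_n .
\]
Here $\scM_n$ is the operad for $n$-fold monoidal categories of Balteanu, Fiedorowicz, Schw\"anzl and Vogt \cite{BFSV}, Berger's operad $\scK_n$ consists of the objects without oriented cycles \cite{Berger}, and the operad $\scK_n^e$ of Brun, Fiedorowicz and Vogt \cite{BFV} consists of the objects that have no $i$-cycle for any $i$. The Milgram and Getzler--Jones families $\Mdn$ and $\Mup$ are only preoperads. Beuckelmann and Moerdijk \cite{BM} gave a combinatorial proof that $\scK_n\to\scK_n^e$ is an equivalence. The strongest earlier results known to us are due to Schlichtkrull \cite[Theorems 1.1 and 1.2]{Sch}. He proved that $\cA\to\cB$ is homotopy initial whenever $\Mdn(S)\subseteq\cA\subseteq\cB\subseteq\scK_n^e(S)$, and dually for $\Mup(S)$. He deduced that every sub(pre)operad of $\scK_n^e$ containing $\Mdn$ or $\Mup$ is an $E_n$-(pre)operad.

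We shall find the exact range of both theorems. The answer is expressed in terms of \emph{chords}, that is, edges which join two vertices of a cycle without belonging to it.
\begin{itemize}
\item $\Ldn(S)$ consists of the objects in which, for every $i$, each $i$-cycle has a chord with label less than $i$.
\item $\Hdn(S)$ consists of the objects without $1$-cycles in which, for every $i$, each $i$-cycle has a chord with label less than $i$ or has two distinct vertices joined by an oriented path of $1$-edges.
\end{itemize}
Reversing the order of the labels gives $\Lup(S)$ and $\Hup(S)$. The inclusions $\scK_n^e(S)\subseteq\Ldn(S)\subseteq\Hdn(S)$ are strict for $\num S\geq4$, and $\Ldn$ and $\Lup$ are operads. Our first main result is the following.

\begin{theorem}\label{thm:initial}
Let $\cA\subseteq\cB$ be full subcategories of $\scG_n(S)$ with $\cA\subseteq\Hdn(S)$ and $\Mdn(S)\subseteq\cB$. The inclusion $\cA\to\cB$ is homotopy initial if and only if
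\[
\Mdn(S)\subseteq\cA\quad\text{and}\quad\cB\subseteq\Hdn(S).
\]
The same holds with $\uparrow$ and ``final'' in place of $\downarrow$ and ``initial''.
\end{theorem}

Schlichtkrull's theorem is the ``if'' part for $\cB\subseteq\scK_n^e(S)$. The ``only if'' part shows that both bounds are now optimal: $\Hdn(S)$ is the largest subcategory in which $\Mdn(S)$ is homotopy initial, and $\Mdn(S)$ is the smallest homotopy initial subcategory of any category between the two.

An inclusion can be an equivalence without being homotopy initial or final, so one might expect the $E_n$ conclusion to hold in a wider range. It does not.

\begin{theorem}\label{thm:En}
Every (pre)operad between $\Mdn$ and $\Ldn$, or between $\Mup$ and $\Lup$, is an $E_n$-(pre)operad. Moreover, let $\scQ$ be a suboperad of $\scG_n$ containing $\scM_n$.
\begin{enumerate}
\item[(i)] All preoperads between $\Mdn$ and $\scQ$ are $E_n$-preoperads if and only if $\scQ\subseteq\Ldn$. The same holds with $\uparrow$ in place of $\downarrow$.
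\item[(ii)] All preoperads between $\scM_n$ and $\scQ$ are $E_n$-preoperads if and only if $\scQ\subseteq\Ldn$ or $\scQ\subseteq\Lup$.
\end{enumerate}
\end{theorem}

If one asks only about intermediate operads, there are further enlargements. Given any linear ordering $\prec$ of the labels, let $\scL_n^\prec$ be the operad of objects in which each $i$-cycle has a chord with label $j\prec i$. We call $\prec$ \emph{admissible} if there are no labels $h<i<j$ with $i\prec h$ and $i\prec j$. Equivalently, each $i$ is the smallest or the largest number in $\{j: j\succeq i\}$, so there are $2^{n-1}$ admissible orderings.

\begin{theorem}\label{thm:orders}
If $\prec$ is admissible, then every suboperad of $\scL_n^\prec$ in which exactly $m\geq1$ labels occur is an $E_m$-operad. If $\prec$ is not admissible, this statement is false.
\end{theorem}

In particular, we obtain $2^{n-1}$ pairwise incomparable $E_n$-operads that strictly contain $\scK_n^e$. One is led to ask for a largest $E_n$-suboperad of $\scG_n$, or for an effective criterion that singles out all the $E_n$-suboperads. Neither exists.

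\begin{theorem}\label{thm:limits}
Fix $n\geq2$.
\begin{enumerate}
\item[(i)] No $E_n$-suboperad of $\scG_n$ contains both $\Ldn$ and $\Lup$.
\item[(ii)] There is no algorithm which, given finitely many objects of $\scG_n$, decides whether the suboperad they generate is an $E_n$-operad.
\end{enumerate}
\end{theorem}

The positive statements above are proved with Schlichtkrull's decomposition of overcategories as Grothendieck constructions. The additional observation is that this decomposition only involves the edges of smallest label in each restriction of an object. The converses in Theorems~\ref{thm:initial} and~\ref{thm:En} come from showing that an overcategory which is not contractible is empty or has a homotopy sphere as a retract. For Theorem~\ref{thm:limits}(ii) we associate to each finite simplicial complex an operad which is $E_n$ exactly when the complex is contractible.

\subsection{Organization of the paper}
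Section~\ref{sec:operads} introduces the operads and the combinatorial language used later. Theorem~\ref{thm:initial} is proved in Section~\ref{sec:initial}. In Section~\ref{sec:En} we make the comparison with little cubes and prove Theorems~\ref{thm:En}, \ref{thm:orders} and~\ref{thm:limits}(i). Section~\ref{sec:undecidable} contains the undecidability proof.

\subsection{Notation and conventions}
Subsets of a partially ordered set are regarded as full subcategories. Topological terms, including ``$E_n$'', refer to geometric realizations, and an equivalence is a weak homotopy equivalence. Homology has rational coefficients unless otherwise stated. We put $S^{-1}=\emptyset$, and the empty space is not acyclic.

For $\cA\subseteq\scG_n(S)$ and any $\omega\in\scG_n(S)$, we write $\cA_{\leq\omega}=\{\mu\in\cA:\mu\leq\omega\}$, and similarly $\cA_{<\omega}$, $\cA_{\geq\omega}$ and $\cA_{>\omega}$. An inclusion $\cA\to\cB$ is \emph{homotopy initial} if $\cA_{\leq\omega}$ is contractible for all $\omega\in\cB$, and \emph{homotopy final} if this holds for $\cA_{\geq\omega}$. In either case it is an equivalence, by Quillen's Theorem~A \cite{Quillen}.

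\section{Operads defined by cycles and chords}\label{sec:operads}
We use the notation of \cite[Section 2]{Sch}, and write $x\xr{i}y$ for an $i$-edge oriented from $x$ to $y$. In $\scG_n(S)$ we have $\mu\leq\nu$ if every edge either has the same label and orientation in $\mu$ and $\nu$, or has a strictly smaller label in $\mu$. The sum of the labels increases strictly along a chain, so a chain meets each orbit of the symmetric group at most once.

An injection $f\colon T\to S$ gives a map $f^*\colon\scG_n(S)\to\scG_n(T)$. For $T\subseteq S$ we write $\omega_T$ for the restriction of $\omega$. Two objects are \emph{isomorphic} if they correspond under a bijection of their vertex sets. The composite $\gamma(\mu,\nu_1,\dots,\nu_k)$ is obtained by substituting $\nu_r$ for the vertex $r$ of $\mu$; edges between different inputs take their labels and orientations from $\mu$. A \emph{subpreoperad} is a family of subsets closed under the maps $f^*$. A \emph{suboperad} also contains the unique objects of arities $0$ and $1$ and is closed under composition. Arity $0$ plays no further role, and vertex sets will be non-empty.

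\subsection{Decomposable objects and duality}
The object $\mu\Box_i\nu$ is the disjoint union of $\mu$ and $\nu$, with an $i$-edge from each vertex of $\mu$ to each vertex of $\nu$. These products generate $\scM_n$. If $\scR$ is a subpreoperad whose labels all exceed $j$, we let $\Phi_j\scR(S)$ be the set of objects
\[
\mu_1\Box_j\cdots\Box_j\mu_p,\qquad\mu_r\in\scR(S_r),
\]
where $(S_1,\dots,S_p)$ is an ordered partition of $S$ into $p\geq1$ non-empty blocks. This expression is unique. Let $\scM^\downarrow_{[n+1,n]}$ consist of the objects with one vertex, and put
\[
\scM^\downarrow_{[j,n]}=\Phi_j\scM^\downarrow_{[j+1,n]},\qquad\Mdn=\scM^\downarrow_{[1,n]}.
\]
Replacing each label $i$ by $n+1-i$ is an order reversing involution of $\scG_n$ which respects composition. We refer to it as \emph{duality}. It takes $\Mdn$, $\Ldn$, $\Hdn$ to $\Mup$, $\Lup$, $\Hup$, and dual sub(pre)operads have isomorphic realizations.

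\subsection{The operads $\scL_n^\prec$}
The operad $\Ldn$ is $\scL_n^\prec$ for the usual ordering, and $\Lup$ is $\scL_n^\prec$ for its reverse.

\begin{lemma}\label{lem:operad}
For every ordering $\prec$, the family $\scL_n^\prec$ is a suboperad of $\scG_n$. For fixed $i$ and $\ell$, so is the family of objects without $i$-cycles of length less than $\ell$.
\end{lemma}
\begin{proof}
Both conditions pass to restrictions. An $i$-cycle $C$ in $\gamma(\mu,\nu_1,\dots,\nu_k)$ either lies in some $\nu_r$ or projects to a closed oriented walk of $i$-edges in $\mu$ of positive length. Such a walk contains an $i$-cycle $C'$, which is no longer than $C$. A chord of $C'$ with label $j\prec i$ lifts to a chord of $C$ with label $j$.
\end{proof}

\begin{example}
An $i$-cycle of length four whose two chords have label $j\neq i$ belongs to $\scL_n^\prec$ exactly when $j\prec i$. Hence the operads $\scL_n^\prec$ are pairwise incomparable and strictly contain $\scK_n^e$. A $2$-cycle on $\{x,y,z\}$, together with a vertex $w$ and edges $x\xr1w$, $w\xr1y$, $w\xr1z$, belongs to $\Hdn$ but not to $\Ldn$.
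\end{example}

If $\omega$ has no $1$-cycle, its $1$-edges generate a partial ordering $<_\omega$ of $S$. By definition, $\omega$ then belongs to $\Hdn(S)$ if and only if
\begin{equation}\label{eq:antichain}
\omega_B\in\Ldn(B)\quad\text{for every antichain $B$ of $<_\omega$.}
\end{equation}

\subsection{Modules and prime objects}
We borrow some standard notions from the theory of modular decomposition; see \cite{EHR}. A subset $B\subseteq S$ is a \emph{module} of $\omega$ if, for each $z\notin B$, all edges between $z$ and $B$ have the same label and the same direction. In that case $B\cap T$ is a module of $\omega_T$ for every $T$, and $\omega$ is obtained by substituting $\omega_B$ for $b$ in $\omega_{(S-B)\cup\{b\}}$, for any $b\in B$. An object is \emph{prime} if it has at least two vertices and no module with $1<\num B<\num S$.

\begin{lemma}\label{lem:prime}
\textup{(i)} An object belongs to the suboperad generated by a given set of objects if and only if each of its prime restrictions is isomorphic to a restriction of a generator. It is then an iterated composite of such restrictions, with non-empty inputs.

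\textup{(ii)} The restriction of an object to the vertices of an $i$-cycle without chords of label $i$ is prime.
\end{lemma}
\begin{proof}
The inputs of a composite are modules. A prime restriction therefore lies in one input or meets each input at most once. It follows that the condition in (i) defines a suboperad containing the generators. Conversely, an object with a module $B$, $1<\num B<\num S$, is a composite of two proper restrictions. By induction, every object is an iterated composite of its prime restrictions.

For (ii), let $B$ be a non-empty proper module of the restriction. Some edge $b\xr iz$ of the cycle leaves $B$. Then $b'\xr iz$ for all $b'\in B$, which forces $B=\{b\}$.
\end{proof}

\section{The range of homotopy initial inclusions}\label{sec:initial}
The aim of this section is the following description of the overcategories.

\begin{theorem}\label{thm:fibres}
Let $\Mdn(S)\subseteq\cA\subseteq\Hdn(S)$ and let $\omega\in\scG_n(S)$. If $\omega\in\Hdn(S)$, then $\cA_{\leq\omega}$ is contractible. Otherwise $\cA_{\leq\omega}$ is not acyclic.
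\end{theorem}

We shall also need the next lemma. It reflects the known fact that $\Mdn(S)$ is the face poset of a regular cell complex (see \cite{BZ}); a direct proof is given at the end of the section.

\begin{lemma}\label{lem:boundary}
For $\mu\in\Mdn(S)$, the partially ordered set $\Mdn(S)_{<\mu}$ is not contractible.
\end{lemma}

Granting these two statements, we deduce our first main result.

\begin{proof}[Proof of Theorem~\ref{thm:initial}]
The ``if'' part is contained in Theorem~\ref{thm:fibres}. For the converse, suppose that $(\Mdn(S)-\cA)\cup(\cB-\Hdn(S))$ is non-empty, and let $\omega$ be a minimal element of this set. Then $\omega\in\cB-\cA$ and
\[
\Mdn(S)_{<\omega}\subseteq\cA_{<\omega}=\cA_{\leq\omega}.
\]
The overcategory of this inclusion at $\nu$ is $\Mdn(S)_{\leq\nu}$, which is contractible since $\nu\in\Hdn(S)$. Hence the inclusion is an equivalence. But $\Mdn(S)_{<\omega}$ is not contractible, by Lemma~\ref{lem:boundary} if $\omega\in\Mdn(S)$, and by Theorem~\ref{thm:fibres} if $\omega\notin\Hdn(S)$. Thus $\cA\to\cB$ is not homotopy initial. The last assertion follows by duality.
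\end{proof}

We now recall the decomposition from \cite[Section 3]{Sch}. Let $\Pi(S)$ be the set of ordered partitions of $S$, with $\pi\leq\pi'$ if $\pi'$ arises from $\pi$ by merging consecutive blocks. Let $F$ be a contravariant functor from a subset $\Pi\subseteq\Pi(S)$ to partially ordered sets. Its Grothendieck construction $\Pi\ltimes F$ consists of the pairs $(\pi,x)$ with $x\in F(\pi)$, where $(\pi,x)\leq(\pi',x')$ if $\pi\leq\pi'$ and $x$ is less than or equal to the image of $x'$. By Thomason's theorem \cite{Thomason}, a natural transformation $F\to F'$ which is an equivalence at each $\pi$ induces an equivalence $\Pi\ltimes F\to\Pi\ltimes F'$. In particular, $\Pi\ltimes F\simeq\Pi$ if all $F(\pi)$ are contractible.

Let $\scR$ be a subpreoperad with labels greater than $j$. Comparing edges, one sees that $\mu\leq\nu$ in $\Phi_j\scR(S)$ exactly when the partition of $\mu$ is less than or equal to that of $\nu$, and $\mu_{S_r}\leq\nu_{S_r}$ for each block $S_r$ of $\mu$. Thus
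\begin{equation}\label{eq:total}
\Phi_j\scR(S)\cong\Pi(S)\ltimes F,\qquad F(S_1,\dots,S_p)=\textstyle\prod_r\scR(S_r).
\end{equation}
For an object $\omega$ with all labels at least $j$, let $\Pi_j(\omega)$ consist of the partitions in which the block of $x$ strictly precedes that of $y$ whenever $x\xr jy$ in $\omega$. The same comparison gives
\begin{equation}\label{eq:over}
\Phi_j\scR(S)_{\leq\omega}\cong\Pi_j(\omega)\ltimes F_\omega,\qquad F_\omega(S_1,\dots,S_p)=\textstyle\prod_r\scR(S_r)_{\leq\omega_{S_r}}.
\end{equation}

The contractibility in the following lemma is proved in \cite[Section 4]{Sch} by elementary collapses. We give a convexity argument, which also yields the formula.

\begin{lemma}\label{lem:cone}
If $\omega$ has a $j$-cycle, then $\Pi_j(\omega)$ is empty. Otherwise it is contractible, and
\[
\sum_{(S_1,\dots,S_p)\in\Pi_j(\omega)}(-1)^{\num S-p}=1.
\]
\end{lemma}
\begin{proof}
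The first assertion is clear. If there is no $j$-cycle, the open convex set
\[
O=\{z\in\mathbb R^S: z_x<z_y\text{ whenever }x\xr jy\}
\]
is non-empty. For $\pi=(S_1,\dots,S_p)$, let $c_\pi\cong\mathbb R^p$ be the set of $z$ which are constant on each block and strictly increase from one block to the next. Then $O$ is the disjoint union of the $c_\pi$ with $\pi\in\Pi_j(\omega)$. Taking Euler characteristics with compact support gives the formula.

Cover $O$ by the sets $O_\pi=\bigcup_{\pi'\leq\pi}c_{\pi'}$ for $\pi\in\Pi_j(\omega)$. These are open and convex, since $O_\pi$ is defined by requiring $z_x<z_y$ whenever the block of $x$ precedes that of $y$. Cover $\num{\Pi_j(\omega)}$ by the subcomplexes $\num{\Pi(S)_{\leq\pi}}$. In both covers, a family has non-empty intersection exactly when the corresponding partitions have a common lower bound. They then have a greatest lower bound, obtained by making all their cuts simultaneously. So the covers have the same nerve and all their non-empty intersections are contractible. The nerve lemma gives $\num{\Pi_j(\omega)}\simeq O$.
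\end{proof}

For $\omega\in\scG_n(S)$ with all labels at least $j$, write $Z_j(\omega)=\scM^\downarrow_{[j,n]}(S)_{\leq\omega}$.

\begin{lemma}\label{lem:contractible}
If $\omega\in\Ldn(S)$ has all labels at least $j$, then $Z_j(\omega)$ is contractible.
\end{lemma}
\begin{proof}
We use descending induction on $j$. For $j=n+1$, the set $S$ is a singleton. For $j\leq n$, the object $\omega$ has no $j$-cycle, because it has no edge of smaller label. Hence $\Pi_j(\omega)$ is contractible. The factors $Z_{j+1}(\omega_{S_r})$ in \eqref{eq:over} are contractible by induction.
\end{proof}

\begin{lemma}\label{lem:sphere}
Suppose that $\omega\in\scG_n(B)$ is not in $\Ldn$ but that all its proper restrictions are. Let $i$ be its smallest label and $k=\num B$. Then $Z_1(\omega)\simeq S^{(i-1)(k-1)-1}$.
\end{lemma}
\begin{proof}
A cycle violating the definition of $\Ldn$ must pass through all vertices, and it is therefore an $i$-cycle. Thus $Z_i(\omega)=\emptyset$. For $j<i$ we have $\Pi_j(\omega)=\Pi(B)$, the face poset of the permutohedron of dimension $k-1$. In \eqref{eq:over}, the functor $F_\omega$ takes the value $Z_{j+1}(\omega)$ at the greatest element $(B)$, and all its other values are contractible by Lemma~\ref{lem:contractible}. Replace these other values by points. The resulting Grothendieck construction consists of $\Pi(B)-\{(B)\}$ with $Z_{j+1}(\omega)$ placed above it. Consequently $\num{Z_j(\omega)}$ is equivalent to the join $S^{k-2}*\num{Z_{j+1}(\omega)}$. Apply this for $j=i-1,\dots,1$.
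\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
First take $\cA=\Mdn(S)$. If $\omega\in\Hdn(S)$, then $\Pi_1(\omega)$ is contractible and the blocks of its elements are antichains of $<_\omega$. Hence $Z_1(\omega)$ is contractible by \eqref{eq:antichain}, \eqref{eq:over} and Lemma~\ref{lem:contractible}.

Suppose that $\omega\notin\Hdn(S)$. If $\omega$ has a $1$-cycle, then $Z_1(\omega)$ is empty. Otherwise choose a minimal antichain $B$ with $\omega_B\notin\Ldn(B)$. List the elements lying below some element of $B$ as $x_1,\dots,x_q$, and the remaining elements of $S-B$ as $y_1,\dots,y_r$, in both cases compatibly with $<_\omega$. Then
\[
\mu\longmapsto x_1\Box_1\cdots\Box_1x_q\Box_1\mu\Box_1y_1\Box_1\cdots\Box_1y_r
\]
is an order preserving section of the restriction $Z_1(\omega)\to Z_1(\omega_B)$. By Lemma~\ref{lem:sphere}, $Z_1(\omega)$ is not acyclic.

For general $\cA$, the first paragraph shows that $\Mdn(S)_{\leq\omega}\to\cA_{\leq\omega}$ is homotopy initial, and hence an equivalence.
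\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
Define signs $\epsilon_j$ on $\scM^\downarrow_{[j,n]}(S)$ by $\epsilon_{n+1}=1$ and
\[
\epsilon_j(\mu_1\Box_j\cdots\Box_j\mu_p)=(-1)^{\num S-p}\textstyle\prod_r\epsilon_{j+1}(\mu_r).
\]
By \eqref{eq:over}, Lemma~\ref{lem:cone} and descending induction, the sum of $\epsilon_j$ over $Z_j(\omega)$ is $1$ for every $\omega$ as in Lemma~\ref{lem:contractible}. Thus $\sum_{\nu\leq\mu}\epsilon_1(\nu)=1$ in $\Mdn(S)$. Sorting chains by their greatest element, we also get
\[
\sum_{\nu\leq\mu}\bigl(1-\chi(\Mdn(S)_{<\nu})\bigr)=\chi(\Mdn(S)_{\leq\mu})=1.
\]
Induction on $\mu$ now gives $\chi(\Mdn(S)_{<\mu})=1-\epsilon_1(\mu)\neq1$.
\end{proof}

\section{The comparison with little $n$-cubes}\label{sec:En}
We use two known facts. The operad $\scK_n^e$ is an $E_n$-operad (\cite{BFV}; see \cite[Section 5]{Sch}). Over any field, the cohomology of $\scC_n(k)$ is finite dimensional and is generated as a ring by the classes pulled back along the projections $\scC_n(k)\to\scC_n(2)\simeq S^{n-1}$; see \cite{Cohen}.

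By Theorem~\ref{thm:initial}, for any (pre)operad $\scP$ between $\Mdn$ and $\Ldn$ the inclusions $\scP\to\Ldn\leftarrow\scK_n^e$ are equivalences. Together with duality, this proves the first assertion of Theorem~\ref{thm:En} and the ``if'' parts of (i) and (ii). For the converses we must first pass from an unspecified zigzag of equivalences to a statement about inclusions.

\begin{lemma}\label{lem:test}
Let $\scP\subseteq\scG_n$ be an $E_n$-preoperad containing $\Mdn$. Then $\Mdn(k)\to\scP(k)$ is a homology isomorphism over every field, and $\Sigma_k$ acts freely on $\num{\scP(k)}$.
\end{lemma}
\begin{proof}
Since $\Mdn$ is an $E_n$-preoperad, the cohomology of $\Mdn(k)$ is generated by classes pulled back from $\Mdn(2)=\scP(2)$. Thus $H^*(\scP(k))\to H^*(\Mdn(k))$ is a surjection between vector spaces of the same finite dimension.

Put $Y=\num{\scP(k)}$ and $A=\num{\Mdn(k)}$, and let $\sigma\in\Sigma_k$ have prime order $p$. The Smith inequality \cite[Section III.4]{Bredon} says that
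\[
\dim H_*(Y^\sigma,A^\sigma;\mathbb F_p)\leq\dim H_*(Y,A;\mathbb F_p)=0.
\]
Objects of $\Mdn$ order their vertices linearly, so $A^\sigma=\emptyset$. Hence $Y^\sigma=\emptyset$.
\end{proof}

In particular, our results are unaffected if freeness of the symmetric group actions is included in the definition of an $E_n$-operad.

If $\cA\subseteq\cA'$ and $\cA'-\cA$ is an antichain, then $\num{\cA'}$ arises from $\num\cA$ by attaching one cone for each new element, and
\begin{equation}\label{eq:link}
H_*(\cA',\cA)\cong\bigoplus_{\omega\in\cA'-\cA}\widetilde H_{*-1}\bigl(\num{\cA_{<\omega}}*\num{\cA_{>\omega}}\bigr).
\end{equation}

\begin{lemma}\label{lem:link}
Let $\scN$ be $\Mdn$ or $\scM_n$, let $\scQ\supseteq\scM_n$ be a suboperad, and suppose that all preoperads between $\scN$ and $\scQ$ are $E_n$-preoperads. Let $\scN(S)\subseteq\cA\subseteq\scQ(S)$, with $\cA$ invariant under permutations of $S$, and let $\omega\in\scQ(S)-\cA$. Then $\cA_{<\omega}$ or $\cA_{>\omega}$ is acyclic.
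\end{lemma}
\begin{proof}
Let $\cA'$ be the union of $\cA$ and the orbit of $\omega$. Each of $\cA$ and $\cA'$ extends to a preoperad, by taking $\scQ$ in smaller arities and $\scN$ in larger ones. Lemma~\ref{lem:test} gives $H_*(\cA',\cA)=0$. Now apply \eqref{eq:link} and the K\"unneth formula for a join.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:En}]
If $\scQ\not\subseteq\Ldn$, restriction to the vertices of an offending cycle gives an object $\alpha$ of $\scQ$ which is not in $\Hdn$. Any product $\alpha\Box_i\beta$ or $\beta\Box_i\alpha$ is then also outside $\Hdn$, since an oriented path which leaves a factor cannot return to it. The dual statements hold as well.

For (ii), suppose that $\scQ$ lies in neither $\Ldn$ nor $\Lup$. Choose objects $\alpha\notin\Hdn$ and $\beta\notin\Hup$ of $\scQ$, and put $\omega=\alpha\Box_1\beta\in\scQ(S)$. By Theorem~\ref{thm:fibres} and its dual, neither $\scM_n(S)_{<\omega}$ nor $\scM_n(S)_{>\omega}$ is acyclic. By Lemma~\ref{lem:link}, some preoperad between $\scM_n$ and $\scQ$ is not $E_n$.

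For (i), suppose that all preoperads between $\Mdn$ and $\scQ$ are $E_n$, but that $\scQ\not\subseteq\Ldn$. By (ii) we have $\scQ\subseteq\Lup$. Choose $\alpha\notin\Hdn$ in $\scQ$. It has no $n$-cycle, so $\alpha<\tau$ for some $\tau=x_1\Box_n\cdots\Box_nx_q$. Adjoin two vertices and consider
\[
\omega=\alpha\Box_n(y\Box_{n-1}z)\ <\ \nu=\tau\Box_n(y\Box_{n-1}z)
\]
in $\scQ(S)$. Let $\cA=\Mdn(S)$, and let $\cA'\subseteq\scM_n(S)$ be the union of $\cA$ and the orbit of $\nu$. By Theorem~\ref{thm:fibres}, neither $\cA_{<\omega}$ nor $\cA'_{<\omega}$ is acyclic. By Lemma~\ref{lem:link}, both $\cA_{>\omega}$ and $\cA'_{>\omega}$ are therefore acyclic.

Every $\mu$ with $\omega\leq\mu\leq\nu$ has $x_1\Box_n(y\Box_{n-1}z)$ as a restriction, so $\mu\notin\cA$. There are exactly two objects above $\nu$, and they are incomparable elements of $\cA$. Hence $\nu$ contributes a summand $\widetilde H_0(S^0)$ to $H_1(\cA'_{>\omega},\cA_{>\omega})$ in \eqref{eq:link}. This is a contradiction. The statement for $\uparrow$ is dual.
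\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
A suboperad in which the label $i$ occurs contains $\Box_i$, and admissibility passes to subsets of the labels. After renumbering, it therefore suffices to prove the following for all $n\geq1$: if $\prec$ is admissible and $\scP$ is an operad between $\scM_n$ and $\scL_n^\prec$, then $\scM_n\to\scP$ is an equivalence.

For $n=1$, both are the associative operad. For $n>1$, the first label in the ordering $\prec$ is $1$ or $n$, and by duality we may assume it is $1$. Then no object of $\scP$ has a $1$-cycle. Let $\scP'\subseteq\scP$ and $\scM'\subseteq\scM_n$ be the suboperads of objects without $1$-edges. By induction $\scM'\to\scP'$ is an equivalence, and by \eqref{eq:total} so is $\Phi_1\scM'\to\Phi_1\scP'$. Since $\scP$ is an operad, it contains $\Phi_1\scP'$. For $\omega\in\scP(S)$, the base $\Pi_1(\omega)$ in \eqref{eq:over} is contractible, and each factor $\scP'(S_r)_{\leq\omega_{S_r}}$ has the greatest element $\omega_{S_r}$. Thus $\Phi_1\scP'(S)\to\scP(S)$ is homotopy initial. The same applies to $\Phi_1\scM'(S)\to\scM_n(S)$, and the claim follows.

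Now suppose that $\prec$ is not admissible. Restricting to three labels and using duality, we may assume that $n=3$ and $2\prec1\prec3$. Define objects $\alpha<\beta$ of $\scL_3^\prec$ on $S=\{w,x,y,z\}$ by
\begin{align*}
\alpha&:\quad w\xr1x\xr1y\xr1z\xr1w,\qquad w\xr3y,\quad x\xr2z,\\
\beta&:\quad w\xr3y\xr3x\xr3z\xr3w,\qquad w\xr1x,\quad y\xr1z.
\end{align*}
Let $\scP\supseteq\scM_3$ be the suboperad they generate. By Lemmas~\ref{lem:operad} and~\ref{lem:prime}, it has no $i$-cycles of length three, and the prime objects in $\scP(S)$ lie in the orbits of $\alpha$ and $\beta$.

A chord with label $i$ in an $i$-cycle creates a shorter $i$-cycle. So every object of $\scP(S)$ below $\alpha$ or above $\beta$ is prime by Lemma~\ref{lem:prime}(ii). An object between $\alpha$ and $\beta$ is also prime. Indeed, its three edges at $w$ differ pairwise in label or direction, and so do its three edges at $y$. A module with at least two elements therefore contains $w$ and $y$. It then contains $x$ and $z$, since neither $y\xr1x$ nor $w\xr1z$ can occur.

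As a chain meets each orbit at most once, the $1$-simplex $\alpha<\beta$ lies in no $2$-simplex of $\num{\scP(S)}$. On the other hand, $\alpha$ lies below, and $\beta$ lies above, an object of the connected subcategory $\scM_3(S)$. The $1$-simplex is thus part of a $1$-dimensional homology cycle, and $H_1(\scP(S))\neq0$. Since $H_1(\scC_3(4))=0$, the operad $\scP$ is not $E_3$.
\end{proof}

For Theorem~\ref{thm:limits}(i) we need an Euler characteristic formula. Let $E$ be the edge set of the complete graph on $S$. A \emph{partial orientation} is a subset of $E$ with an orientation of each of its edges. Write $\omega^i$ for the partial orientation formed by the $i$-edges of $\omega$. For a non-empty family $\Delta$ of partial orientations which is closed under deleting edges, put
\[
\cA_\Delta=\{\omega\in\scG_n(S):\omega^1,\dots,\omega^n\in\Delta\}.
\]
For $J\subseteq E$, let $c_\Delta(J)$ be the sum of $(-1)^{\num\delta}$ over the $\delta\in\Delta$ whose edges lie in $J$.

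\begin{lemma}\label{lem:euler}
We have $\chi(\cA_\Delta)=\sum_{J\subseteq E}(-1)^{\num J}c_\Delta(J)^n$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of tuples $\delta=(\delta_1,\dots,\delta_n)\in\Delta^n$ which together cover $E$, ordered by inclusion. This is the face poset of a regular cell complex. The cell of $\delta$ is a product of simplices, one for each edge, and has dimension $\sum_i\num{\delta_i}-\num E$. By inclusion--exclusion, $\chi(Y)$ is the sum in the statement.

Define an order reversing map $\lambda\colon Y\to\cA_\Delta$ by giving each edge the least label $i$ such that it occurs in $\delta_i$, and its orientation in $\delta_i$. By Quillen's Theorem~A, it suffices to contract $Y_\omega=\{\delta:\lambda(\delta)\leq\omega\}$ for $\omega\in\cA_\Delta$. We do so one coordinate at a time, as Berger \cite{Berger} does for little cubes. Put
\begin{align*}
\phi_i(\delta)&=(\delta_1,\dots,\delta_i,\omega^{i+1},\dots,\omega^n),\\
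\psi_i(\delta)&=(\delta_1,\dots,\delta_{i-1},\delta_i\cap\omega^i,\omega^{i+1},\dots,\omega^n).
\end{align*}
For $\delta\in Y_\omega$, an edge whose label in $\omega$ is at most $i$ keeps its first occurrence in $\psi_i(\delta)$, and an edge with label $j>i$ occurs in $\omega^j$. So $\psi_i$ preserves $Y_\omega$. Since $Y_\omega$ is closed upwards and $\phi_i\geq\psi_i\leq\phi_{i-1}$, so do the $\phi_i$. These inequalities give a homotopy from the identity $\phi_n$ to the constant map $\phi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(i)]
Suppose that $\scQ$ is an $E_n$-suboperad containing $\Ldn$ and $\Lup$. It has no $i$-cycles of length three, since $\Sigma_3$ acts freely by Lemma~\ref{lem:test}. Let $\num S=4$, let $\Delta$ consist of the partial orientations without oriented cycles, and let $\Delta'$ consist of those without oriented triangles. Then $\Delta'-\Delta$ consists of the six oriented cycles of length four. An object of $\cA_{\Delta'}$ has at most one cycle of constant label, and the chords of this cycle have other labels. It therefore lies in $\Ldn$ or $\Lup$. Thus $\scQ(S)=\cA_{\Delta'}$, while $\scK_n^e(S)=\cA_\Delta$.

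The numbers $c_\Delta(J)$ and $c_{\Delta'}(J)$ differ only when $J$ contains a cycle of length four. There are $3$, $6$ and $1$ such sets with $4$, $5$ and $6$ edges, respectively. Counting acyclic partial orientations by size, we find that $c_\Delta(J)$ equals
\begin{gather*}
1-8+24-32+14,\qquad 1-10+40-76+62-18,\\
1-12+60-152+186-108+24
\end{gather*}
in the three cases. Each sum is $-1$, so the values of $c_{\Delta'}(J)$ are $1$, $1$ and $5$. By Lemma~\ref{lem:euler},
\[
\chi(\scQ(S))-\chi(\scK_n^e(S))=5^n-3+2(-1)^n>0.
\]
This is impossible, since both operads are $E_n$.
\end{proof}

\section{The proof of Theorem~\ref{thm:limits}(ii)}\label{sec:undecidable}
It follows from a theorem of Novikov that no algorithm decides whether a finite simplicial complex is contractible; see \cite[Appendix]{Tancer}. It therefore suffices to prove the following.

\begin{theorem}\label{thm:complex}
From a non-empty finite simplicial complex $X$ one can compute finitely many objects of $\scG_n$ such that the suboperad they generate is an $E_n$-operad if and only if $X$ is contractible.
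\end{theorem}

We shall construct an $E_n$-operad $\scR$ and attach copies of $X$ to it in one arity, each at a single point. The objects are chosen so rigidly that the effect in all higher arities can be controlled.

\subsection{The generators}
Let $X$ have vertices $1,\dots,m$, and fix a simplex $s_0$ of dimension zero. Put
\[
U=\{1,\dots,m+2\},\qquad T=\{a,b,c,d\}\sqcup U,\qquad k=\num T.
\]
The letter $u$ will denote an odd, and $v$ an even, element of $U$. The six \emph{classes} of $T$ are $\{a\}$, $\{b\}$, $\{c\}$, $\{d\}$, the odd elements and the even elements. For each non-empty simplex $s$ of $X$, define $\omega_s\in\scG_n(T)$ as follows. For all $u$ and $v$ it has the edges
\begin{gather}
a\xr1c\xr1u\xr1d\xr1v\xr1b\xr1a,\label{eq:hexagon}\\
a\xr nu\xr nb\xr nd,\qquad a\xr nv\xr nc\xr nd,\qquad d\xr na,\qquad c\xr nb.\notag
\end{gather}
The edges inside $U$ are oriented increasingly. They have label $n$, except that $\{i,i+2\}$ has label $1$ when $i\notin s$. Let $\omega_s^+$ be obtained from $\omega_s$ by replacing each edge $c\xr1u$ by $u\xr nc$. Put $W=\{\omega_s:s\in X\}$ and $w_0=\omega_{s_0}$. Since $\omega_s\leq\omega_{s'}$ exactly when $s\subseteq s'$, the realization $\num W$ is homeomorphic to $X$.

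Each $1$-edge of $\omega_s$ either increases within a class or passes to the next class in \eqref{eq:hexagon}. So every $1$-cycle of $\omega_s$ meets all six classes, and $\omega_s^+$ has no $1$-cycle. In both objects, the $n$-edges inside $U$ and inside $\{b,c\}$ form no cycle, and every other $n$-edge passes from one of the sets $\{a\},U,\{b,c\},\{d\}$ to the cyclically next one. So every $n$-cycle meets all four sets, and it has $\{a,b\}$ or $\{a,c\}$ as a chord with label $1$. In particular, every restriction of $\omega_s$ or $\omega_s^+$ without $1$-cycles lies in $\Ldn$.

Let $\scR$ be the suboperad generated by $\scG_n(2)$, by $w_0$ and $\omega_{s_0}^+$, and by the proper restrictions of all $\omega_s$ and $\omega_s^+$. Let $\scP$ be generated by these objects together with $W$. This is the operad of Theorem~\ref{thm:complex}. By Lemmas~\ref{lem:operad} and~\ref{lem:prime}, it has the following properties.
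\begin{enumerate}
\item[(P1)] Its objects have no $1$-cycles of length less than six and no $n$-cycles of length three.
\item[(P2)] Each of its prime objects with at least three vertices is isomorphic to a restriction of some $\omega_s$ or $\omega_s^+$. Such an object has at most $k$ vertices and uses only the labels $1$ and $n$.
\end{enumerate}

\subsection{Rigidity}
The letter $H$ will denote a subset $\{a,b,c,d,u,v\}$ of $T$. The restrictions of $\omega_s$ and $\omega_s^+$ to $H$ do not depend on $s$, and we call them $\theta_H$ and $\theta_H^+$.

\begin{lemma}\label{lem:six}
If $\beta\in\scP(H)$ is comparable with $\theta_H$, then $\beta$ is prime and equals $\theta_H$ or $\theta_H^+$. Any injection $g\colon H\to T$ with $\beta=g^*\omega_s$ or $\beta=g^*\omega_s^+$ takes each element into its own class.
\end{lemma}
\begin{proof}
If $\beta\leq\theta_H$, then $\beta$ contains the cycle \eqref{eq:hexagon}, and by (P1) no chord has label $1$. Thus $\beta$ is prime, all chords have label $n$ by (P2), and $\beta=\theta_H$.

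We may therefore assume that $\beta\geq\theta_H$, so that $\beta$ contains all $n$-edges of $\theta_H$. In particular it has $n$-cycles on $H_1=\{a,u,b,d\}$ and $H_2=\{a,v,c,d\}$. By (P1) their chords do not have label $n$, so $\beta_{H_1}$ and $\beta_{H_2}$ are prime. By (P2) the chords have label $1$, and hence they agree with those of $\theta_H$:
\begin{equation}\label{eq:chords}
b\xr1a\xr1c,\qquad u\xr1d\xr1v.
\end{equation}
A module containing two elements of $H_1$ or of $H_2$ contains that set, hence $a$ and $d$, hence all of $H$. The only other candidates for a module with at least two elements are $\{u,c\}$, $\{b,v\}$, $\{b,c\}$ and $\{u,v\}$. The first three are excluded by the edges at $a$, and the last by the edges at $d$. So $\beta$ is prime, and an injection $g$ as in the statement exists by (P2).

For any such $g$, both $g(H_1)$ and $g(H_2)$ carry $n$-cycles and thus contain $a$ and $d$. Hence $g$ preserves $\{a,d\}$, and it fixes both elements because $d\xr na$. Now \eqref{eq:chords} forces $g(b)=b$, $g(c)=c$, $g(u)$ odd and $g(v)$ even. It follows that $\beta$ agrees with $\theta_H$ or $\theta_H^+$ away from the edge $\{u,v\}$. It agrees there too, since this is an $n$-edge of $\theta_H$.
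\end{proof}

\begin{lemma}\label{lem:rigid}
\textup{(i)} Every object of $\scP(T)$ comparable with an element of $W$ is prime.

\textup{(ii)} Every object of $\scP(T)$ comparable with an element of $W-\{w_0\}$ lies in $W$.

\textup{(iii)} The $k!$ translates of $W$ under permutations of $T$ are disjoint. An object of $\scP$ lies in $\scR$ if and only if it has no restriction isomorphic to an element of $W-\{w_0\}$.
\end{lemma}
\begin{proof}
Let $\beta\in\scP(T)$ be comparable with $\omega_s$. By Lemma~\ref{lem:six}, each $\beta_H$ is prime, and the edges between odd and even elements are oriented increasingly. A module containing two elements $i<j$ of the same parity must therefore contain $i+1$. Thus any module with at least two elements contains two elements of some $H$. It then contains this $H$, hence $a$ and $d$, hence every $H$. This proves (i).

By Lemma~\ref{lem:prime}, $\beta=\sigma^*\omega$ for a permutation $\sigma$ of $T$ and some $\omega\in W\cup\{\omega_{s_0}^+\}$. Any such $\sigma$ preserves each class by Lemma~\ref{lem:six}. It also satisfies $\sigma(i)<\sigma(i+1)$ on $U$, so it is the identity. This gives (ii), since $\omega_{s_0}^+$ is comparable with $\omega_s$ only if $s\subseteq s_0$, that is, $s=s_0$. It also shows that the translates of $W$ are disjoint, and that no element of $W-\{w_0\}$ is isomorphic to a generator of $\scR$. The rest of (iii) follows from Lemma~\ref{lem:prime}.
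\end{proof}

\begin{proposition}\label{prop:R}
The operad $\scR$ is an $E_n$-operad.
\end{proposition}
\begin{proof}
Call an edge of $\alpha\in\scR(S)$ \emph{marked} if it equals $\{f(c),f(u)\}$ for some $H$ and some injection $f\colon H\to S$ with $f^*\alpha=\theta_H$. Marked edges have label $1$. Let $\rho(\alpha)\geq\alpha$ be obtained by reversing all marked edges and giving them label $n$.

The map $\rho$ is order preserving. Indeed, let $\alpha\leq\beta$. If an edge is marked in $\alpha$ by $f$, then $f^*\beta$ is $\theta_H$ or $\theta_H^+$ by Lemma~\ref{lem:six}, and $\rho(\alpha)$ and $\rho(\beta)$ agree on this edge. On the other edges we use $\alpha\leq\beta\leq\rho(\beta)$.

Put $\scR_0=\scR\cap\Ldn$. We claim that $\rho$ takes values in $\scR_0$. Since $\theta_H$ is prime, a copy of it in a composite either lies in one input or projects isomorphically to a copy in the outer object. Hence $\rho$ commutes with composition with non-empty inputs, and by Lemma~\ref{lem:prime} it suffices to consider a restriction $\alpha$ of a generator. If $\alpha$ has no $1$-cycle, then $\rho(\alpha)=\alpha\in\scR_0$. Otherwise $\alpha=(\omega_s)_{T'}$, where $T'$ meets all six classes, and $T'\neq T$ or $s=s_0$. By Lemma~\ref{lem:six} the marked edges are exactly the edges $\{c,u\}$ with $u\in T'$. So $\rho(\alpha)=(\omega_s^+)_{T'}\in\scR_0$.

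Since $\rho(\alpha)\geq\alpha$, the map $\rho$ is a homotopy inverse of the inclusion $\scR_0(S)\to\scR(S)$. Finally, $\scR_0$ is an $E_n$-operad by Theorem~\ref{thm:En}.
\end{proof}

\subsection{The higher arities}
A \emph{frame} in $S$ is a family $\bS=(S_t)_{t\in T}$ of disjoint non-empty subsets. A \emph{section} of $\bS$ is a map $f\colon T\to S$ with $f(t)\in S_t$ for all $t$. We call $\bS$ a \emph{node} of $\alpha\in\scP(S)$, with \emph{value} $w\in W$, if the sets $S_t$ and their union are modules of $\alpha$, and $f^*\alpha=w$ for one, and hence every, section $f$.

\begin{lemma}\label{lem:node}
Let $\alpha\in\scP(S)$, and let $f\colon T\to S$ be an injection with $f^*\alpha\in W$.
\begin{enumerate}
\item[(i)] There is a unique node $\bS$ of $\alpha$ with $f$ as a section. The set $S_t$ consists of the $y\notin f(T-\{t\})$ for which the restriction of $\alpha$ to $f(T-\{t\})\cup\{y\}$ is prime.
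\item[(ii)] If $f^*\alpha\neq w_0$, then $\bS$ is a node of every $\beta\in\scP(S)$ comparable with $\alpha$.
\item[(iii)] Given $w'\in W$, define $\alpha'$ by changing the edges between distinct sets $S_t$ so that $\bS$ has value $w'$. Then $\alpha'\in\scP(S)$, the objects $\alpha$ and $\alpha'$ have the same nodes, and the nodes other than $\bS$ keep their values.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We prove existence by induction on $\num S$, the case $\num S=k$ being trivial. If $\num S>k$, then by (P2) there is a module $B$ with $1<\num B<\num S$. Since $f^*\alpha$ is prime, $B$ contains $f(T)$ or meets it at most once. In the first case, apply the induction hypothesis to $\alpha_B$. In the second, choose $y\in B$, taking it in $f(T)$ if possible. Apply the induction hypothesis to the restriction to $(S-B)\cup\{y\}$, and take inverse images under the map collapsing $B$ to $y$. In both cases modules give rise to modules of $\alpha$.

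Suppose that a $k$-element set $T'$ meets at least two of the sets $S_t$ and that $\alpha_{T'}$ is prime. The module $\bigcup_tS_t$ must contain $T'$, and each module $S_t$ meets $T'$ at most once. Thus
\begin{equation}\label{eq:section}
\text{$T'$ is the image of a section of $\bS$.}
\end{equation}
Conversely, the restriction to the image of any section is prime. This gives the description of $S_t$, and with it uniqueness.

(ii) By Lemma~\ref{lem:rigid}(ii) we have $f^*\beta\in W$, so $f$ is a section of a node $\bS'$ of $\beta$. Let $y\in S_t$, and let $g$ be obtained from $f$ by changing its value at $t$ to $y$. Then $g^*\alpha\in W$, so $g^*\beta$ is prime by Lemma~\ref{lem:rigid}(i), and $y\in S'_t$ by (i). Interchanging $\alpha$ and $\beta$ in this last argument gives $\bS=\bS'$.

(iii) The object $\alpha'$ is a composite of $w'$ and restrictions of $\alpha$, so it lies in $\scP(S)$, and $\bS$ is one of its nodes. The two objects agree on every set which meets at most one $S_t$. Applying \eqref{eq:section} to both, we see that they have prime restrictions on the same $k$-element sets. Now let $g\colon T\to S$ be an injection, not a section of $\bS$, such that $g^*\alpha$ or $g^*\alpha'$ lies in $W$. Its image is not that of a section, because the translates of $W$ are disjoint. By \eqref{eq:section} it meets at most one $S_t$, so $g^*\alpha=g^*\alpha'$. By the description in (i), the node with section $g$ is the same for $\alpha$ and $\alpha'$.
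\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Lemma~\ref{lem:rigid}, the space $\num{\scP(T)}$ arises from $\num{\scR(T)}$ by attaching $k!$ copies of $X$, each at one point. Proposition~\ref{prop:R} and the connectedness of $\scC_n(k)$ give
\[
\num{\scP(T)}\simeq\scC_n(k)\vee\bigvee_{k!}X.
\]
Suppose that $\scP$ is an $E_n$-operad. Comparing the finitely generated integral homology groups shows that $\widetilde H_*(X;\mathbb Z)=0$. By Grushko's theorem, the minimal number of generators of a group is additive under free products, so comparing fundamental groups shows that $\pi_1X$ is trivial. Hence $X$ is contractible.

Conversely, suppose that $X$ is contractible, and fix $S$. For a set $\cF$ of frames in $S$, let $P_\cF$ consist of the objects of $\scP(S)$ all of whose nodes with value different from $w_0$ belong to $\cF$. If $\cF$ contains all frames, then $P_\cF=\scP(S)$. By Lemmas~\ref{lem:rigid}(iii) and~\ref{lem:node}(i), $P_\emptyset=\scR(S)$.

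Let $\cF'=\cF\cup\{\bS\}$ with $\bS\notin\cF$. Let $Y\subseteq P_{\cF'}$ consist of the objects having $\bS$ as a node. Then $Y_0=Y\cap P_\cF$ consists of those for which its value is $w_0$. By Lemma~\ref{lem:node}(ii), every chain in $P_{\cF'}$ lies in $P_\cF$ or in $Y$. By Lemma~\ref{lem:node}(iii), recording the value of $\bS$ and resetting it to $w_0$ is a bijection $Y\to W\times Y_0$. It is an isomorphism of partially ordered sets, since the ordering is defined edge by edge. Therefore
\[
\num{P_{\cF'}}=\num{P_\cF}\cup_{\{w_0\}\times\num{Y_0}}\bigl(\num W\times\num{Y_0}\bigr).
\]
The contractible complex $\num W$ strongly deformation retracts onto $w_0$, so $P_\cF\to P_{\cF'}$ is an equivalence. Adding the finitely many frames one at a time shows that $\scR\to\scP$ is an equivalence of operads. By Proposition~\ref{prop:R}, $\scP$ is an $E_n$-operad.
\end{proof}

\begin{remark}
The $E_n$-operad $\scR$ is contained in neither $\Ldn$ nor $\Lup$, since $\theta_H$ has both a $1$-cycle and an $n$-cycle. This is consistent with Theorem~\ref{thm:En}, whose optimality assertion concerns all intermediate preoperads at once. We do not claim that the operads $\scL_n^\prec$ are maximal among individual $E_n$-suboperads of $\scG_n$.
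\end{remark}

\end{document}
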